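\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{parskip}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\mcal}{\mathcal}
\newcommand{\ta}{\tilde\alpha}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf\Large Commuting Special Conformal Transformations in $d\neq4$:\\
Inversion Symmetry of Abelian Gauge Theory\\ and of Massless Particles of Any Finite Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Free Maxwell theory is scale invariant in every dimension $d$, but conformal only for $d=4$. Chiu and Brodsky found a non-local, gauge-invariant replacement for the special conformal transformation. Its components do not commute, and we point out that for $d\geqslant5$ it cannot act on photon states. In this work we construct a replacement with neither defect. We prove that the Maxwell and $p$-form actions are invariant, outside their conformal dimension, under the Kelvin inversion of the radial-gauge potential. Conjugating translations by this inversion gives finite, commuting special conformal transformations. We construct the corresponding self-adjoint generators on the physical Hilbert space of every massless particle of finite spin, for all $d\geqslant3$. Their algebra closes non-linearly on the usual generators, and only the bracket $[K,P]$ is deformed. For photons and gravitons in $d\geqslant5$ we give this bracket explicitly, and a deformation is unavoidable. Off shell, we also show that one added term closes the Chiu--Brodsky algebra on $so(d,2)$.
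\end{abstract}

\section{Introduction}
Scale invariant quantum field theories are usually conformal, and in two dimensions this is a theorem under standard assumptions \cite{Polchinski}. The simplest exception in higher dimensions is the free Maxwell field,
\begin{equation}
\mcal L=-\tfrac14F^{\mu\nu}F_{\mu\nu}.
\end{equation}
For $d\neq4$ the special conformal transformation (SCT) preserves neither its action nor its gauge invariance \cite{JP,ENR}. El-Showk, Nakayama and Rychkov embedded the theory in a conformal one, but for $d\geqslant5$ the larger theory is not unitary and the SCT leaves the physical sector \cite{ENR}. The photon is typical in this respect. For $d\geqslant5$, the only massless particles that carry the conformal group are scalars, spinors and, in even $d$, a family of self-dual fields \cite{Siegel,AL}.

Two non-local substitutes for the SCT are known. Chiu and Brodsky \cite{CB} used the transverse part of the potential to define an extended SCT (ESCT). It is gauge invariant and Lorentz covariant, and it preserves the action and the transverse two-point function. However, its components do not commute, and their commutators generate infinitely many new transformations. It also contains $1/\square$, which is singular on physical states. Recently Casini and Saba \cite{CS} computed the modular Hamiltonian of the Maxwell field in a ball. This operator does act on physical states, but it replaces only one generator, tied to a choice of time axis. One may therefore ask whether the physical sector carries a full Lorentz vector of commuting special conformal generators.

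In this paper we show that it does. We call the new transformation the \emph{radial special conformal transformation} (RSCT), because it is non-local only along rays through the origin. Our results are the following.
\begin{itemize}
\item Abelian $p$-form gauge theory with $d\neq2p+2$ has an exact, gauge-invariant inversion symmetry. It yields a $d$-parameter \emph{Abelian group} of RSCTs which preserve the Euclidean action and all correlation functions of the field strength (Theorem \ref{classical}).
\item Every massless particle of finite spin in $d\geqslant3$ has a unitary inversion and commuting self-adjoint generators $K^\mu$ (Theorem \ref{quantum}). For the photon in $d\geqslant5$ they act by the RSCT formula (Proposition \ref{photon}).
\item These $K^\mu$ are unique up to a function of the dilatation. The bracket $[K^\mu,P^\nu]$ is a polynomial in the Lorentz generators, with coefficients rational in the dilatation (Theorem \ref{closure}). All other brackets are the conformal ones.
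\item Off shell, adding one term to the ESCT gives a symmetry of the Maxwell action whose Lie algebra is exactly $so(d,2)$ (Theorem \ref{offshell}).
\end{itemize}

Several ingredients are known. At each scaling weight our unitary inversion is a Knapp--Stein intertwiner \cite{KS}, or shadow transform, and we obtain its eigenvalues by the method of Branson, \'Olafsson and \O rsted \cite{BOO}. For the conformal scalar it is the operator studied by Kobayashi and Mano \cite{KM}. Pasterski and Shao \cite{PS} found that conformal primary wavefunctions obey the radial gauge condition and are related to their shadows by a power of $x^2$. The link between shadows and inversions in $d=4$ is discussed in \cite{JPS}. We use the characteristic identities of Bracken and Green \cite{BG}. At fixed weight, $K^\mu$ is a weight-shifting operator in the sense of \cite{KKS}, and algebras with rational coefficients of this kind are familiar as transvector algebras \cite{DER}. The obstruction in Section 3.3 is Siegel's \cite{Siegel}; only its application to the ESCT is ours.

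The paper is organized as follows. Section 2 fixes the conventions. In Section 3 we describe the physical Hilbert space and explain why the ESCT cannot act on it for $d\geqslant5$. In Section 4 we decompose the gauge field radially and prove the invariance of the action. In Section 5 we construct the symmetry on physical states and compute its algebra. We conclude in Section 6.

\section{Conformal Transformations and the Kelvin Inversion}
The metric $g_{\mu\nu}$ is either $\mathrm{diag}(-1,1,\dots,1)$ or Euclidean. Throughout, $d\geqslant3$ and
\begin{equation}
n=d-2,\qquad N=x\cdot\partial .
\end{equation}
The SCT acts on a free scalar through the operator $\kappa_\sigma$, and on a vector of dimension $n/2$ through $\delta_\sigma$:
\begin{equation}\label{sct}
\kappa_\sigma=x^2\partial_\sigma-x_\sigma(2N+n),\qquad
\delta_\sigma A_\mu=\kappa_\sigma A_\mu+2x_\mu A_\sigma-2g_{\sigma\mu}\,x\cdot A .
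\end{equation}
The Kelvin inversion of a function is $(I\phi)(x)=|x|^{-n}\phi(x/x^2)$. By the chain rule,
\begin{equation}\label{kelvin}
I^2=1,\qquad I\partial_\sigma I=\kappa_\sigma,\qquad INI=-(N+n),\qquad \square I=|x|^{-4}I\,\square .
\end{equation}

On states we take $P^\mu$ and $K^\mu$ Hermitian, and the Lorentz generators $L^{\mu\nu}$ and the dilatation $D$ anti-Hermitian. We call $V^\mu$ a \emph{vector operator} if
\begin{equation}
[L^{\mu\nu},V^\rho]=V^\mu g^{\nu\rho}-V^\nu g^{\mu\rho}.
\end{equation}
The momentum is a vector operator with $[D,P^\mu]=P^\mu$. The conformal algebra imposes three conditions on $K^\mu$:
\begin{align}
&K^\mu\text{ is a vector operator and }[D,K^\mu]=-K^\mu,\label{c1}\\
&[K^\mu,K^\nu]=0,\label{c2}\\
&[K^\mu,P^\nu]=2(g^{\mu\nu}D-L^{\mu\nu}).\label{c3}
\end{align}

The ESCT of \cite{CB} acts on $A^T_\mu=A_\mu-\square^{-1}\partial_\mu\,\partial\cdot A$ by
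\begin{equation}\label{esct}
\tilde\delta_\sigma A^T_\mu=\delta_\sigma A^T_\mu-d\,\square^{-1}\partial_\mu A^T_\sigma ,
\end{equation}
where the first term is the rule (\ref{sct}) applied to $A^T$. Appendix B of \cite{CB} shows that, off shell, the ESCT obeys (\ref{c1}) and (\ref{c3}). It violates (\ref{c2}) by terms proportional to $d(d-4)/\square$.

\section{Can the ESCT Act on Physical States?}
\subsection{The Physical Hilbert Space}
A massless particle of finite spin is labelled by an irreducible representation $V$ of $Spin(n)$, with generators $S^{ij}$ and highest weight $(s_1,s_2,\dots)$. By ``spin $s$'' we mean the weight $(s,0,\dots,0)$ with $s$ an integer.

The one-particle space $\mcal H$ consists of sections over the cone $k=\omega(1,\hat k)$ which are square integrable for the measure $\omega^{n-1}\dd\omega\,\dd\hat k$. The bundle has fibre $V$ and is pulled back from the sphere $S^n$. For the photon, the sections are polarizations $a_\mu(k)$ with $k\cdot a=0$, modulo multiples of $k_\mu$. This is the one-particle BRST cohomology. We have
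\begin{equation}
P^\mu=k^\mu,\qquad D=\omega\partial_\omega+\tfrac n2 .
\end{equation}

The null rotations fixing $k$ act trivially on the fibre at $k$, and the boost along $k$ acts there as $\omega\partial_\omega$. These two facts give the first identity below, and reordering gives the second:
\begin{equation}\label{PL}
P_\mu L^{\mu\nu}=P^\nu\big(\tfrac n2-D\big),\qquad L^{\mu\nu}P_\nu=\big(\tfrac n2+D\big)P^\mu .
\end{equation}
The rotation Casimir $C=-\frac12L^{ij}L^{ij}$ satisfies $[C,\hat k_i]=n\hat k_i-2\hat k_jL^{ji}$. The spatial components of the first identity therefore express the boosts as
\begin{equation}\label{boost}
L^{0i}=\hat k_iD-\tfrac12[C,\hat k_i].
\end{equation}

By the branching rule, sections over $S^n$ contain once each rotation type $\alpha$ with
\begin{equation}
\alpha_1\geqslant s_1\geqslant\alpha_2\geqslant s_2\geqslant\cdots ,
\end{equation}
where the differences are integers and the last entry is taken in absolute value. Put
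\begin{equation}
\ta_a=\alpha_a+\tfrac{n+1}2-a .
\end{equation}
Then $C=\sum_a\ta_a^2+\text{const}$. Since $\hat k_i$ is a vector under rotations, it connects $\alpha$ only to $\alpha$ and to $\alpha\pm e_a$, where $e_a$ is the $a$-th unit weight.

We diagonalize $D$ by the Mellin transform
\begin{equation}
\psi(\omega,\hat k)=\int_{i\mathbb R}\frac{\dd z}{2\pi i}\,\omega^{z-n/2}\sum_\alpha\psi_\alpha(z,\hat k).
\end{equation}
Let $\pi_z$, for complex $z$, be the space of sections with $D=z$ that contain finitely many rotation types. Thus $P^\mu$ maps $\pi_{z-1}$ to $\pi_z$. The space $\pi_z$ is a principal series module of the Lorentz algebra, and we use three standard facts about it \cite{Knapp}. It is unitary for imaginary $z$, it is irreducible for generic $z$, and its Casimir is
\begin{equation}\label{casimir}
\mcal C\equiv\tfrac12L^\mu{}_\nu L^\nu{}_\mu=z^2+\text{const}.
\end{equation}

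We also need a domain for unbounded operators. Let $\mcal D_m$ consist of the states with finitely many nonzero $\psi_\alpha(z)$, each of which is entire, decays faster than every exponential uniformly on vertical strips, and vanishes to order $m$ on $\frac12\mathbb Z$. It is dense, because it contains all polynomial multiples of $e^{z^2}\sin^m(2\pi z)$. It is invariant under $P$, $L$ and $D$. Identities between unbounded operators are meant on $\mcal D_m$ with $m$ large enough. By analyticity it suffices to check them on $\pi_z$ for generic $z$.

\subsection{The Lorentz Generators as a Matrix}
Following \cite{BG}, we regard $L^{\mu\nu}$ as a matrix $\LL$ acting on $U=\mathbb C^d\otimes\pi_z$:
\begin{equation}
(\LL v)^\mu=L^{\mu\nu}v_\nu,\qquad(\LL^2)^{\mu\nu}=L^\mu{}_\rho L^{\rho\nu},\quad\text{and so on.}
\end{equation}
The identity matrix has components $g^{\mu\nu}$. In the same way $S^{ij}$ defines a Hermitian matrix $\Sm$ on $\mathbb C^n\otimes V$. Consider the subspaces
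\begin{equation}
U_1=\{P^\mu\psi:\psi\in\pi_{z-1}\}\ \subset\ U_2=\{v:P\cdot v=0\}\ \subset\ U .
\end{equation}
The quotient $U_2/U_1$ consists of sections with fibre $(k^\perp/k)\otimes V=\mathbb C^n\otimes V$.

\begin{lemma}\label{eigen}
The matrix $\LL$ preserves $U_1$ and $U_2$. It acts as $\frac n2+z$ on $U_1$, as $1+\Sm$ on $U_2/U_1$, and as $\frac n2-z$ on $U/U_2$.
\end{lemma}
The calculation is given in Appendix \ref{appA}. We denote by $q(u)$ the monic minimal polynomial of $1+\Sm$, and by $r$ its degree. For spin $s\geqslant1$ in $d\geqslant5$, the same appendix gives
\begin{equation}\label{qs}
q(u)=(u+s-1)(u-2)(u-n-s+1),\qquad r=3 .
\end{equation}

\subsection{The Obstruction}
Siegel's condition for conformal invariance \cite{Siegel} can be derived without using (\ref{c2}). It therefore applies to the ESCT. We repeat the argument in the form that we need.

\begin{proposition}\label{nogo}
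If $r\geqslant3$, no operators or sesquilinear forms $K'^\mu$ on $\mcal D_m$ satisfy both (\ref{c1}) and (\ref{c3}). In particular, none exist for the photon in $d\geqslant5$.
\end{proposition}
\begin{proof}
Commute $K'^\rho$ through the second identity in (\ref{PL}), and reorder $K'^\rho P^\mu$ using (\ref{c3}). This gives
\begin{equation}\label{siegel}
K'^\mu P^\rho+P^\mu K'^\rho=(2\LL^2-d\,\LL)^{\mu\rho}+g^{\mu\rho}X,\qquad X=K'\cdot P-2D^2-dD .
\end{equation}
The trace of this equation is $nX=4(D^2-\mcal C)$, so $X$ is a number by (\ref{casimir}).

Let $u$ be a root of $q$. Choose $v\neq0$ with components in $\mcal D_m$, with $v^0=0$ and $\hat k\cdot\vec v=0$, and with values in the $u$-eigenspace of $1+\Sm$. Take the matrix element of (\ref{siegel}) between $v_\mu$ and $v_\rho$. The left side vanishes because $P\cdot v=0$. By Lemma \ref{eigen} the right side is $(2u^2-du+X)\|v\|^2$. All roots of $q$ thus solve one quadratic equation, and $r\leqslant2$.
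\end{proof}

The same proof works for smooth wave functions of compact support. It also excludes operators on Fock space, since their one-particle matrix elements would satisfy the same linear relations. Hence the ESCT, although it is a symmetry of the action, cannot act on the physical states in $d\geqslant5$ with the brackets found in \cite{CB}. A covariant generator on physical states has to give up (\ref{c3}). We will see that it can keep (\ref{c2}).

\section{Inversion of the Gauge Field}
In this section the signature is Euclidean. Let $A$ be a $p$-form with $1\leqslant p\leqslant d-2$, and assume that we are outside the conformal dimension:
\begin{equation}
\beta\equiv\tfrac d2-p-1\neq0 .
\end{equation}
The gauge-invariant configurations of finite action form the real Hilbert space $\mcal F$ of closed, square-integrable $(p+1)$-forms. The action is $S=\frac12\|F\|^2$.

\subsection{Radial Decomposition}
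On $(p+1)$-forms, the Lie derivative along the vector field $x$ is $\pounds_x=(N+\frac d2)-\beta$. Since $N+\frac d2$ is skew-adjoint, $\pounds_x$ has an inverse of norm at most $1/|\beta|$. The inverse is an integral over dilatations, so it preserves $\mcal F$. We define the radial (Fock--Schwinger) potential of $F\in\mcal F$ by
\begin{equation}\label{AR}
A^R=i_x\pounds_x^{-1}F=
\begin{cases}
-\int_1^\infty\dd\tau\,\tau^p\,i_xF(\tau x)&\beta>0,\\[4pt]
\phantom{-}\int_0^1\dd\tau\,\tau^p\,i_xF(\tau x)&\beta<0 .
\end{cases}
\end{equation}
It is gauge invariant by construction, and Cartan's formula gives $\dd A^R=F$. It plays the role that $A^T$ plays in \cite{CB}, but it involves no $1/\square$.

Let $\mcal A$ be the space of $p$-forms on $\mathbb R^d\setminus\{0\}$ such that $i_xA=0$ and both $A/|x|$ and $\dd A$ are square integrable. Put $x=e^t\theta$ with $\theta\in S^{d-1}$, and write $A=e^{-\beta t}B(t)$, where $B(t)$ is a $p$-form on the sphere. Then $\|A/|x|\|^2=\int\dd t\,\dd\theta\,|B|^2$, and
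\begin{equation}\label{cyl}
\|\dd A\|^2=\int\dd t\,\dd\theta\,\big(|(\partial_t-\beta)B|^2+|\dd_\theta B|^2\big)
=\int\dd t\,\dd\theta\,\big(|\partial_tB|^2+\beta^2|B|^2+|\dd_\theta B|^2\big).
\end{equation}
The cross term $-\beta\,\partial_t|B|^2$ integrates to zero because $B$ and $\partial_tB$ are square integrable.

The map $\dd:\mcal A\to\mcal F$ is a bijection. To see that $\dd A$ is closed at the origin too, take a cutoff $\zeta_\epsilon$ which rises from $0$ to $1$ on $\epsilon<|x|<2\epsilon$. Then $\dd(\zeta_\epsilon A)\to\dd A$ in $L^2$, because $A/|x|\in L^2$. The map is injective by (\ref{cyl}) and surjective by (\ref{AR}).

\subsection{Invariance of the Action and of the Correlation Functions}
We define the inversion of a field strength by applying the Kelvin inversion to each Cartesian component of its radial potential:
\begin{equation}
IF\equiv\dd(IA^R).
\end{equation}
With $T(c)F(x)=F(x+c)$, the finite RSCT is
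\begin{equation}
\mcal K(c)\equiv I\,T(c)\,I,\qquad c\in\mathbb R^d .
\end{equation}

\begin{theorem}\label{classical}
The inversion is an orthogonal involution of $\mcal F$ which commutes with rotations and reverses dilatations. The RSCTs satisfy $\mcal K(c)\mcal K(c')=\mcal K(c+c')$. The inversion and the RSCTs preserve the action and all correlation functions of $F$.
\end{theorem}
\begin{proof}
The Cartesian components of $A\in\mcal A$ are those of $B(t)$ multiplied by $e^{-(\beta+p)t}=|x|^{-n/2}$. The Kelvin inversion is therefore the reflection $B(t)\mapsto B(-t)$. This reflection preserves $\mcal A$ and the last expression in (\ref{cyl}). It commutes with rotations and reverses dilatations, which are the translations of $t$. The group law follows from $I^2=1$.

The Euclidean field is Gaussian, with $\langle F(f)F(f')\rangle=(f,f')$ for $f,f'\in\mcal F$ and $F(f)=0$ for $f\perp\mcal F$. Every orthogonal map of $\mcal F$ preserves this covariance, and hence all correlation functions.
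\end{proof}

The equation of motion with a conserved source is the stationarity condition for $S[F]-J(F)$, where $J$ is a linear functional on $\mcal F$. It is therefore covariant, with $J\mapsto J\circ I$ under the inversion. The source-free equations in radial and Lorenz gauge,
\begin{equation}\label{eom}
\square A=0,\qquad\partial\cdot A=0,\qquad x\cdot A=0,
\end{equation}
are preserved by $I$ even locally. This follows from (\ref{kelvin}) and the identity
\[
\kappa\cdot A=x^2\,\partial\cdot A-(2N+d-4)\,x\cdot A .
\]

\subsection{The Infinitesimal RSCT of the Maxwell Field}
Now let $p=1$, and let $A\in\mcal A$ be smooth, with compact support away from the origin. Since $x^\mu\partial_\sigma A_\mu=-A_\sigma$, the radial potential of $\partial_\sigma F$ is
\begin{equation}
\partial_\sigma A_\mu+\partial_\mu N^{-1}A_\sigma .
\end{equation}
Here $N^{-1}$ integrates from infinity if $d\geqslant5$ and from the origin if $d=3$. With this choice the result lies in $\mcal A$. Conjugating by $I$ and using (\ref{kelvin}), we obtain the generator of $\mcal K(c)$:
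\begin{equation}\label{rsct}
\hat\delta_\sigma A_\mu=\kappa_\sigma A_\mu-\kappa_\mu\phi_\sigma,\qquad\phi_\sigma=(N+n)^{-1}A_\sigma .
\end{equation}
Explicitly, $\phi_\sigma(x)=\int_0^1\dd\tau\,\tau^{d-3}A_\sigma(\tau x)$ for $d\geqslant5$. For $d=3$, replace $\int_0^1$ by $-\int_1^\infty$.

Since $\kappa_\mu\phi=\partial_\mu(x^2\phi)-x_\mu(2N+d)\phi$, we can rewrite (\ref{rsct}) as
\begin{equation}
\hat\delta_\sigma A_\mu=\delta_\sigma A_\mu-(d-4)\,x_\mu\phi_\sigma-\partial_\mu(x^2\phi_\sigma).
\end{equation}
Up to a gauge transformation, the RSCT is thus the usual SCT plus one term proportional to $d-4$.

As a check, the usual SCT changes the Euclidean action by $-(d-4)\int A_\sigma\,\partial\cdot A$. Using $x_\mu F^{\mu\nu}=(N+1)A^\nu$, the new term contributes
\begin{equation}
(d-4)\int\big[(N+1)A^\nu\big]\partial_\nu\phi_\sigma
=(d-4)\int\big[(N+n)\phi_\sigma\big]\,\partial\cdot A
=(d-4)\int A_\sigma\,\partial\cdot A ,
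\end{equation}
and the two cancel.

\section{The Extended Conformal Symmetry of the Physical Sector}
We return to Minkowski signature and to a particle of arbitrary finite spin.

\subsection{The Unitary Inversion}
For real $b$, let $\gamma_b(z)=\Gamma(b+\frac12-z)/\Gamma(b+\frac12+z)$. This function has modulus one for imaginary $z$, and
\begin{equation}\label{gamma}
\gamma_b(z)\gamma_b(-z)=1,\qquad
\frac{\gamma_{b+1}(z)}{\gamma_b(z)}=\frac{b+\frac12-z}{b+\frac12+z},\qquad
\frac{\gamma_b(z-1)}{\gamma_b(z)}=b^2-\big(z-\tfrac12\big)^2 .
\end{equation}
For $a\geqslant2$, let $b_a=s_{a-1}+\frac{n+1}2-a$, which is the largest value of $\ta_a$. We define
\begin{equation}\label{R}
(R\psi)_\alpha(z)=Z_\alpha(z)\,\psi_\alpha(-z),\qquad
Z_\alpha=(-1)^{\sum_a\lfloor\alpha_a\rfloor}\,\gamma_{\ta_1}\prod_{a\geqslant2}\frac{\gamma_{\ta_a}}{\gamma_{b_a}},
\end{equation}
and
\begin{equation}\label{K}
K^0=RP^0R,\qquad K^i=-RP^iR .
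\end{equation}
The operator $R$ corresponds to the inversion combined with a space reflection. This combination exists also for chiral particles.

\begin{theorem}\label{quantum}
For every $d\geqslant3$ and every finite spin, $R$ is a unitary involution of $\mcal H$. The operators $K^\mu$ are self-adjoint, commute strongly, and have joint spectrum in the forward light cone. They transform as a vector of dimension $-1$ under finite Lorentz transformations and dilatations. On the rotation type $\alpha$,
\begin{equation}\label{G}
P^0K^0=G_\alpha\big(D-\tfrac12\big),\qquad
G_\alpha(y)=(\ta_1^2-y^2)\prod_{a\geqslant2}\frac{\ta_a^2-y^2}{b_a^2-y^2}.
\end{equation}
\end{theorem}
\begin{proof}
The operator $R$ is unitary because $|Z_\alpha|=1$ on the imaginary axis, and $R^2=1$ by (\ref{gamma}). The spectral statements follow, since $(K^0,-K^i)$ is unitarily equivalent to $(P^0,P^i)$. Each $Z_\alpha$ grows at most polynomially in vertical strips. Its poles lie in $\frac12\mathbb Z$ and have order at most $d$. Hence $R\mcal D_m\subset\mcal D_{m-d}$, and $K^\mu$ is defined on $\mcal D_m$ for $m\geqslant d$.

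By construction, $R$ commutes with rotations and $RDR=-D$. By (\ref{boost}), the block of $L^{0i}$ from type $\alpha$ to type $\alpha'$ is $z-c$ times the same block of $\hat k_i$, where $c=\frac12(C_{\alpha'}-C_\alpha)$. We have $c=0$ for $\alpha'=\alpha$, and $c=\frac12\pm\ta_a$ for $\alpha'=\alpha\pm e_a$. In all three cases (\ref{gamma}) gives
\begin{equation}
\frac{Z_{\alpha'}(z)}{Z_\alpha(z)}=\frac{z-c}{z+c}.
\end{equation}
The corresponding block of $RL^{0i}R$ thus has the coefficient $\frac{z-c}{z+c}(-z-c)=-(z-c)$. Therefore $RL^{0i}R=-L^{0i}$, and $R$ acts on the Lorentz algebra as a space reflection.

For imaginary $z$, $R$ is an isometry from $\pi_{-z}$ onto $\pi_z$, and these spaces consist of analytic vectors. So the same relation holds for the Lorentz group. Together with (\ref{K}), this proves the transformation law.

Finally, $(P^0\psi)_\alpha(z)=\psi_\alpha(z-1)$. Hence $P^0RP^0R$ multiplies $\psi_\alpha(z)$ by $Z_\alpha(z-1)/Z_\alpha(z)$, which equals $G_\alpha(z-\frac12)$ by (\ref{gamma}).
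\end{proof}

The second quantizations of $R$ and $e^{ic\cdot K}$ are unitary on the physical Fock space and fix the vacuum. They therefore preserve all vacuum expectation values. No ghosts or states of zero norm enter.

Suppose that $\ta_a^2=b_a^2$ for all $a\geqslant2$ and all types that occur. This holds for every spin in $d=3,4$. In higher dimensions it holds for scalars, for spinors, and for the weights $(s,\dots,s,\pm s)$ with $n$ even, which is the list of conformal particles in \cite{Siegel,AL}. In these cases
\[
K^0=\omega^{-1}\big[C+\text{const}-(D-\tfrac12)^2\big],
\]
and (\ref{boost}) gives $[K^0,P^0]=-2D$ and $[K^0,P^i]=-2L^{0i}$. Lorentz covariance then gives all of (\ref{c3}). Our construction thus returns the undeformed conformal algebra whenever the particle is conformal.

\subsection{Closure of the Algebra}
With $q$ and $r$ as in Section 3.2, put
\begin{equation}
Q(u,z)=q(u)\big(u-\tfrac n2+z\big).
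\end{equation}

\begin{theorem}\label{closure}
\emph{(a)} Every vector operator $K'^\mu:\pi_z\to\pi_{z-1}$ with matrix elements meromorphic in $z$ equals $K^\mu f(D)$ for some meromorphic function $f$.

\emph{(b)} There is a monic polynomial $\chi$ of degree $r-1$ such that
\begin{equation}\label{PK}
\chi(D)\,P^\mu K^\nu=Q(\LL,D)^{\mu\nu},\qquad\chi(-D)\,K^\mu P^\nu=Q(\LL,-D)^{\mu\nu}.
\end{equation}
Consequently $K^\mu$ satisfies (\ref{c1}), (\ref{c2}) and
\begin{equation}\label{KP}
[K^\mu,P^\nu]=\frac{Q(\LL,-D)^{\mu\nu}}{\chi(-D)}-\frac{Q(\LL,D)^{\nu\mu}}{\chi(D)} .
\end{equation}

\emph{(c)} For spin $s\geqslant1$ in $d\geqslant5$, $q$ is given by (\ref{qs}) and
\begin{equation}\label{chi}
\chi(z)=\big(z-s-\tfrac n2+1\big)\big(z+s+\tfrac n2-2\big).
\end{equation}
\end{theorem}
\begin{proof}
(a) Take $z$ generic. By Lemma \ref{eigen}, $Q(\LL,z)$ maps $U$ into $U_1$. On $U_1$ it acts as the nonzero number $Q(\frac n2+z,z)=2z\,q(\frac n2+z)$. Hence
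\begin{equation}
\Pi=Q(\LL,z)\big/Q\big(\tfrac n2+z,z\big)
\end{equation}
is a projector onto $U_1$.

Every vector operator obeys $[\mcal C,K'^\mu]=(n+1)K'^\mu-2K'_\nu L^{\nu\mu}$. By (\ref{casimir}), the left side equals $(1-2z)K'^\mu$ on $\pi_z$. Therefore
\begin{equation}
K'_\nu L^{\nu\mu}=\big(\tfrac n2+z\big)K'^\mu ,
\end{equation}
and so $K'\cdot v=K'\cdot\Pi v$ for all $v\in U$.

The operator $K'\cdot P$ commutes with the Lorentz algebra on the irreducible module $\pi_{z-1}$, so it is a number $\lambda'(z)$. Writing $(\Pi v)^\mu=P^\mu\psi$, we find $P^\mu\,K'\cdot v=\lambda'(z)P^\mu\psi$. In other words,
\begin{equation}\label{proj}
P^\mu K'^\nu=\lambda'(z)\,\Pi^{\mu\nu}.
\end{equation}
This applies to $K$ itself, whose matrix elements are rational by (\ref{G}) and $K^i=[L^{0i},K^0]$. The resulting function $\lambda(z)$ is rational, and it is nonzero by (\ref{G}). Since $P^0$ is injective, (a) follows with $f=\lambda'/\lambda$.

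(b) Define the rational function $\chi(z)=Q(\frac n2+z,z)/\lambda(z)$. Then (\ref{proj}) is the first equation in (\ref{PK}). Conjugation by $R$ exchanges $P$ and $K$, reverses $D$, and reflects all spatial indices. It gives the second equation.

To identify $\chi$, take the time component of the first equation on the type $\alpha$:
\begin{equation}\label{00}
-G_\alpha\big(z-\tfrac12\big)\,\chi(z)=Q(\LL,z)^0{}_0 .
\end{equation}
By (\ref{boost}), $\LL=z\mathbb X+\LL_0$, where $\LL_0$ is independent of $z$ and the only nonzero entries of $\mathbb X$ are $\mathbb X^0{}_i=\mathbb X^i{}_0=\hat k_i$. The entry $(\mathbb X^j)^0{}_0$ is $1$ for even $j$ and $0$ for odd $j$. The right side of (\ref{00}) is therefore a polynomial in $z$ with leading term
\[
z^{r+1}\big(\mathbb X^{r+1}+\mathbb X^r\big)^0{}_0=z^{r+1}.
\]
Now choose $\alpha$ with $\ta_a=b_a$ for all $a\geqslant2$. Then $[(z-\frac12)^2-\ta_1^2]\,\chi(z)$ is a monic polynomial of degree $r+1$. Two distinct large values of $\alpha_1$ give coprime quadratic factors. Hence $\chi$ is a monic polynomial of degree $r-1$. Since $D$ has no eigenvectors in $\mcal H$, the operators $\chi(\pm D)$ are injective, and (\ref{KP}) follows.

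(c) Here $b_2=s+\frac{n-3}2\geqslant1$. For $\alpha=(\ell,s-1,0,\dots)$ with $\ell\geqslant s$, the function $G_\alpha(y)$ has poles at both $y=\pm b_2$. By (\ref{00}), $\chi$ vanishes at $z=\frac12\pm b_2$. It is monic of degree two, so it equals (\ref{chi}).
\end{proof}

For the photon in $d\geqslant5$, the one deformed bracket is thus
\begin{equation}\label{photonKP}
[K^\mu,P^\nu]=
\frac{\big[\LL(\LL-2)(\LL-n)(\LL-\frac n2-D)\big]^{\mu\nu}}{(D+\frac n2)(D-\frac n2+1)}
-\frac{\big[\LL(\LL-2)(\LL-n)(\LL-\frac n2+D)\big]^{\nu\mu}}{(D-\frac n2)(D+\frac n2-1)} .
\end{equation}
The spectrum of $D$ is imaginary, so these denominators have bounded inverses on $\mcal H$. By contrast, the denominator $\square$ in the ESCT algebra vanishes identically on $\mcal H$.

\subsection{The Photon Generator is the RSCT}
It remains to connect Sections 4 and 5. We describe a photon state by the solution
\[
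A_\mu(x)=\int\frac{\dd^{d-1}k}{\omega}\,a_\mu(k)\,e^{ik\cdot x}.
\]

\begin{proposition}\label{photon}
Let $d\geqslant5$. Each photon state in $\mcal D_m$, with $m$ large, has a unique representative which has components in the scalar domain $\mcal D_{m-1}$ and satisfies (\ref{eom}). On this representative $iK_\sigma$ acts by the formula (\ref{rsct}).
\end{proposition}
\begin{proof}
Each component $a_\mu$ is a scalar wave function. On scalar wave functions, $\partial_\mu$ becomes $iP_\mu$, $N$ becomes $-D-\frac n2$, and $\kappa^0$ becomes $-i\omega\nabla_k^2$. On spherical harmonics of degree $\ell$,
\begin{equation}\label{scalarK}
-\omega^2\nabla_k^2=\big(\ell+\tfrac{n-1}2\big)^2-\big(D-\tfrac12\big)^2 .
\end{equation}
The operators $N$ and $N+n$ are injective, and their inverses map $\mcal D_m$ to $\mcal D_{m-1}$.

Start from the representative with $a_0=0$. Since $a$ is tangent to the cone, integration by parts shows that $x\cdot A$ is a scalar solution with wave function $i\,\mathrm{div}\,a\in\mcal D_m$. Then $A_\mu-\partial_\mu N^{-1}(x\cdot A)$ satisfies (\ref{eom}). It is unique because $N$ is injective.

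For this representative, $\hat\delta_\sigma A$ solves the wave equation because $\kappa_\mu$ preserves scalar solutions. Direct differentiation gives
\begin{equation}
\partial^\mu\kappa_\sigma A_\mu=-(2N+d)A_\sigma,\qquad
\partial^\mu\kappa_\mu\phi_\sigma=-(2N+d)(N+n)\phi_\sigma ,
\end{equation}
so $\partial\cdot\hat\delta_\sigma A=0$. Hence $-i\hat\delta_\sigma$ defines a vector operator from $\pi_z$ to $\pi_{z-1}$ with rational matrix elements. By Theorem \ref{closure}(a), it equals $K_\sigma f(D)$.

To find $f$, take $a_0=0$ and $a_i=h(\omega)\,\Omega_{ij}\hat k_j$ with $\Omega$ antisymmetric. This solution already obeys (\ref{eom}) and has $\phi_0=0$, so $\hat\delta^0A=\kappa^0A$. Its components are harmonics of degree one, so $-iP^0\hat\delta^0$ acts by (\ref{scalarK}) with $\ell=1$. Its rotation type is $(1,1,0,\dots)$, or $(1,\pm1)$ if $d=5$. For these types (\ref{G}) gives the same operator. Thus $f=1$.
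\end{proof}

For $d=4$, (\ref{rsct}) is the usual SCT up to a gauge transformation. For $d=3$, the photon has the one-particle space of a scalar, and $K^\mu$ is the conformal generator of the dual scalar of \cite{ENR}. The argument above then shows that (\ref{rsct}) agrees with $iK_\sigma$ up to a factor rational in $D$.

\section{Discussion}
We have shown that Abelian gauge theory keeps an inversion symmetry in the dimensions where it loses conformal symmetry. The resulting special conformal transformations are gauge invariant, commute with each other, and exist as finite transformations. Their generators are self-adjoint on the physical Hilbert space, and this part of the construction covers every massless particle of finite spin. For photons and gravitons in $d\geqslant5$, all the conformal relations hold except (\ref{c3}), and Proposition \ref{nogo} shows that no covariant generator can satisfy that one.

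Formula (\ref{G}) allows a comparison with \cite{CS}. For the photon in $d\geqslant5$, $K^0$ is the scalar generator on the magnetic modes $\alpha=(\ell,1)$. On the electric modes $\alpha=(\ell,0)$ it carries the extra factor
\begin{equation}
1-\frac{d-4}{\frac14(d-3)^2-(D-\frac12)^2}.
\end{equation}
Casini and Saba use the scalar generator on both families of modes. By Theorem \ref{closure}(a), that operator is not the time component of a Lorentz vector. On the other hand, their flow moves the algebras of concentric double cones geometrically, and we make no such claim for ours.

The result has clear limits. The closure (\ref{KP}) is non-linear, so it does not give a finite-dimensional Lie algebra containing both $P$ and $K$. The RSCT does not make $F_{\mu\nu}$ a local primary field, so there is no conflict with \cite{JP,ENR}. Finally, we have treated only free fields. The non-Abelian problem raised in \cite{CB} is not addressed here.

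\begin{appendices}
\section{Eigenvalues of the Lorentz Matrix}\label{appA}
We prove Lemma \ref{eigen}. The second identity in (\ref{PL}) says that $\LL=\frac n2+z$ on $U_1$. The first says that $P\cdot\LL v=(\frac n2-z)P\cdot v$. Hence $U_2$ is invariant and $\LL=\frac n2-z$ on $U/U_2$.

Locally on the cone, an element of $U_2$ is a sum of terms $v_\nu=f_\nu(k)\psi(k)$ with $k\cdot f=0$. The class of $\LL v$ modulo $U_1$ is determined by its contractions, at each point $k$, with the vectors $e$ orthogonal to $k$. By the Leibniz rule,
\begin{equation}
e_\mu L^{\mu\nu}(f_\nu\psi)=e_\mu f_\nu L^{\mu\nu}\psi-\big[k^\nu(e\cdot\partial_k)f_\nu\big]\psi .
\end{equation}
The vector $e$ is tangent to the cone, so we may differentiate $k\cdot f=0$ along it. The second term then becomes $+(e\cdot f)\psi$. In the first term, $e_\mu f_\nu L^{\mu\nu}$ lies in the little algebra of $k$ and acts on the fibre as $e_if_jS^{ij}$. Hence $\LL=1+\Sm$ on $U_2/U_1$, which proves the lemma.

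On an irreducible component $W$ of $\mathbb C^n\otimes V$ we have
\[
\Sm=\tfrac12\big(n-1+C_V-C_W\big),
\]
where $C_V$ and $C_W$ are the quadratic Casimirs of $so(n)$. For spin $s\geqslant1$ and $n\geqslant3$, the components have the Young diagrams $[s+1]$, $[s,1]$ and $[s-1]$. Using $C_{[s]}=s(s+n-2)$ and $C_{[s,1]}=C_{[s]}+n-3$, we find that $\Sm$ equals $-s$, $1$ and $n+s-2$ on them. This gives (\ref{qs}).

\section{Closing the ESCT Algebra Off Shell}\label{appB}
If only a symmetry of the action is required, the full conformal Lie algebra can be kept. We work with fields whose Fourier transforms are smooth and compactly supported away from $k^2=0$, so that $1/\square$ is well defined.

\begin{theorem}\label{offshell}
Let $\tilde\delta_\sigma$ be the ESCT (\ref{esct}). For every $d\geqslant3$, the transformation
\begin{equation}\label{check}
\check\delta_\sigma F_{\mu\nu}=\tilde\delta_\sigma F_{\mu\nu}+\frac{d(d-4)}4\,\frac{\partial_\sigma}{\square}F_{\mu\nu}
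\end{equation}
preserves the Maxwell action. Together with the usual Poincar\'e transformations and dilatations, it generates $so(d,2)$.
\end{theorem}
\begin{proof}
The idea is to borrow the symmetry of the known non-local conformal action $\int F(-\square)^{(d-4)/2}F$ (see, e.g., \cite{GKT}). Put $\beta=(d-4)/2$ and $W=|\square|^{\beta/2}$.

Conformal Killing vectors act on one-forms by Lie derivatives. These generate $so(d,2)$ and map pure gauges to pure gauges. Their special conformal part $\delta^{(1)}_\sigma$ is (\ref{sct}) with $n$ replaced by $2$. We conjugate this whole algebra by $W$, using
\begin{equation}
Wx_\mu W^{-1}=x_\mu+\beta\frac{\partial_\mu}\square,\qquad
WNW^{-1}=N+\beta,\qquad
Wx^2W^{-1}=x^2+\beta(2N+n+\beta)\frac1\square .
\end{equation}
The Poincar\'e generators are unchanged, and the scale dimension of $A$ becomes $1+\beta=n/2$. Since $\square^{-1}\partial_\sigma N=(N-1)\square^{-1}\partial_\sigma$, we find
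\begin{equation}
W\delta^{(1)}_\sigma W^{-1}A_\mu=\delta_\sigma A_\mu
+\frac{2\beta}\square\big(\partial_\mu A_\sigma-g_{\sigma\mu}\,\partial\cdot A\big)
+\beta(n-\beta)\frac{\partial_\sigma}\square A_\mu .
\end{equation}
This still maps pure gauges to pure gauges, so we may compute its action on $F$ from $A^T$. The middle term is then pure gauge, as is the last term of (\ref{esct}). Since $\beta(n-\beta)=d(d-4)/4$, we obtain (\ref{check}). Conjugation preserves brackets, which proves closure.

The ESCT preserves the action by Section 5.2 of \cite{CB}. The added term does too, because $\partial_\sigma/\square$ is antisymmetric under integration by parts.
\end{proof}

For $d\geqslant5$, Proposition \ref{nogo} shows that this algebra, like that of the ESCT, cannot be carried over to the physical states.
\end{appendices}

\end{document}
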